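\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cores}{cor}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Rel}{\mathcal{R}}

\title{Computing the structure of central simple algebras using Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

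\begin{abstract}
Kutas and Montessinos gave a polynomial quantum algorithm which identifies a split central simple algebra over a number field \(k\) with \(M_n(k)\). We remove the assumption that the algebra is split. Our polynomial quantum algorithm writes any central simple \(k\)-algebra as \(M_r(D)\), where \(D\) is a division algebra given by a cyclic presentation. We also sharpen the underlying classical reduction. Besides factoring, the split case needs only one Selmer group in an algebra of degree \(n\) over \(k\), in place of \(S\)-unit groups in degrees \(n^2\) and \(n^3\). Finally, when the prime factors of \(n\) are bounded, we show that the split case is classically equivalent to solving cyclic norm equations of bounded prime degree. For powers of two, it is equivalent to finding points on conics over number fields.
\end{abstract}

\section{Introduction}

Let \(k\) be a number field and let \(A\) be a \(k\)-algebra, given by structure constants and known to be isomorphic to \(M_n(k)\). The \emph{explicit isomorphism problem} asks for such an isomorphism. It is the split case of a wider question. By the theorems of Wedderburn and of Albert, Brauer, Hasse and Noether, every central simple \(k\)-algebra is isomorphic to \(M_r(D)\) for a division algebra of the form
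\[D=(E/k,\sigma,b)=\bigoplus_{i=0}^{d-1}Ey^i,\qquad y^d=b\in k^\times,\qquad ye=\sigma(e)y\quad(e\in E),\]
where \(E/k\) is cyclic of degree \(d\) and \(\sigma\) generates its Galois group. One would like to compute \(E\), \(\sigma\), \(b\) and the isomorphism.

The radical of a finite-dimensional algebra and the simple factors of its semisimple quotient can be found in polynomial time \cite{FR}. The question above is therefore the missing step in decomposing algebras and modules over number fields. Its split case already arises in descent on elliptic curves \cite{CFOSS} and in parametrising Severi--Brauer surfaces \cite{GHPS}. It is tied to integer factoring even for \(M_2(\Q)\) \cite{Ron}.

When \(k\) and \(n\) both vary, the closest earlier result is that of Kutas and Montessinos \cite{KM}; see also the thesis \cite{Mon}. They choose a maximal \'etale subalgebra \(F\subset A\), encode \(A\) by an Amitsur cocycle in \(F^{\otimes3}\), and trivialise it using the \(S\)-unit groups of \(F^{\otimes2}\) and \(F^{\otimes3}\). Under the generalised Riemann hypothesis (GRH), this gives a polynomial quantum algorithm for the split case.

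Their work leaves three points to be settled. First, the algorithm applies only to split algebras, and the lack of an efficient method for finding a cyclic maximal subfield is noted in both \cite{KM} and \cite{KK}. Second, it computes \(S\)-units in fields of degree up to \(n(n-1)(n-2)\) over \(k\), whereas for \(n\le4\) norm equations in small cyclic extensions are enough. Third, the trivialisation is obtained as a power product whose expansion may be exponentially long, while the matrices of the isomorphism are computed from its expanded form.

\subsection{Our contributions}

Throughout, both the number field and the degree of the algebra are part of the input, and all outputs are written out in coordinates.

In Section~\ref{sec:triv}, we reduce the explicit isomorphism problem, in deterministic polynomial time, to factoring and the computation of one Selmer group \(F(S,n)\subset F^\times/F^{\times n}\) (Theorem~\ref{thm:split}). No unit group of a tensor power of \(F\) is needed. The idea is to look for the \(n\)th power of a trivialisation, which is determined by the cocycle and one element of \(F\). That element only matters modulo \(n\)th powers, and this also bounds the size of the output.

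In Section~\ref{sec:general}, we prove our main result, Theorem~\ref{thm:main}. It gives a polynomial quantum algorithm which, for \emph{any} central simple algebra \(A\) over a number field, computes a cyclic division algebra \(D\), an isomorphism \(A\simeq M_r(D)\), and a cyclic presentation of \(A\) itself. Wedderburn decompositions, composition series and decompositions into indecomposable modules follow (Corollary~\ref{cor:modules}).

In Section~\ref{sec:norm}, we determine the classical complexity of the split case, up to polynomial equivalence, when the prime factors of \(n\) are bounded. It is that of cyclic norm equations of bounded prime degree (Theorem~\ref{thm:norm}). For instance, \(M_{2^r}(k)\) is split by solving at most \(r\) conics over number fields.

We do not obtain a classical reduction to factoring alone, nor an equivalence with norm equations when \(n\) has large prime factors.

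Our statements do not assume GRH, because we use the zero-free half-plane recently obtained in \cite{CT,Liu}. The same input removes GRH from \cite{KM}, and we claim no credit for this. A reader who prefers not to rely on these preprints may assume GRH instead. Theorems~\ref{thm:reduction} and~\ref{thm:norm} need neither.

\subsection{Related works}

Ivanyos, R\'onyai and Schicho \cite{IRS} solve the explicit isomorphism problem in polynomial time with factoring oracles when \(n\) and \(k\) are fixed. Reductions to norm equations were given for \(n=3\) in \cite{GHPS} and for \(n=4\) in \cite{Pil}; Section~\ref{sec:norm} extends these to unbounded degree. The use of \(S\)-units to solve norm equations and trivialise Galois cocycles is due to Simon \cite{Sim} and Fieker \cite{Fie}.

For non-split algebras, an isomorphism with \(M_r(D)\) is computed in \cite{GKLN} over \(\mathbb F_q(t)\), in degree prime to \(q\). Division algebras with given invariants are constructed in \cite{BG}. We instead restrict scalars from a splitting field of least degree, a familiar device in representation theory (compare \cite{Fie}). Our splitting fields come from the generic cyclic extensions of Saltman \cite{Sal} and Smith \cite{Smi}. See \cite{LR} for this approach to the Grunwald--Wang theorem. Detecting powers by residue characters, as in Lemma~\ref{lem:powers}, is an idea of Adleman \cite{Adl}.

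\section{Preliminaries}

\subsection{Algorithmic preliminaries}

Number fields and algebras are given by rational structure constants written in binary, and modules by matrices. Degrees such as \(n\), \(d\) and \(q\) are counted in unary. An algorithm with an oracle is polynomial if its running time is polynomial in the size of the input and of the oracle's answers. A quantum algorithm may err with probability at most \(1/3\).

\begin{fact}\label{fact:det}
The following tasks can be done in deterministic polynomial time: linear algebra over number fields and over \(\Z/n\Z\); factoring polynomials over number fields \cite{AKL}; writing an \'etale \(\Q\)-algebra as a product of fields with primitive elements \cite{LS}; finding an \'etale subalgebra of dimension \(n\) in a central simple algebra of degree \(n\) over a number field \cite{GI}.
\end{fact}

\begin{fact}[\cite{Coh,HWL}]\label{fact:ideals}
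With an oracle for factoring integers, one can compute rings of integers, decompose rational primes and solve simultaneous congruences in number fields in Las Vegas polynomial time. The oracle is realised by a polynomial quantum algorithm \cite{Sho}.
\end{fact}

\begin{fact}[{\cite[Theorem 1]{BS}, extending \cite{EHKS}}]\label{fact:units}
Let \(K\) be a number field of discriminant \(d_K\), and let \(T\) be a finite set of prime ideals. A quantum algorithm computes generators of the group of \(T\)-units in time polynomial in \([K:\Q]\), \(\log|d_K|\), \(|T|\) and \(\max_{\p\in T}\log\Nm\p\). The generators are given in compact representation, that is, as power products of elements of \(K\).
\end{fact}

We will also use the following consequence of the Schwartz--Zippel lemma. If a surjection \(W\to W'\) between two given modules exists, one is found in Las Vegas polynomial time by taking random integer combinations of a basis of \(\Hom(W,W')\).

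\subsection{Small primes and Selmer groups}

\begin{fact}[{\cite[Theorem 1.1]{CT}; see also \cite[Main theorem]{Liu}}]\label{fact:zeros}
For every number field \(K\), the function \(\zeta_K(s)\) has no zero with \(\operatorname{Re}s>31/32\).
\end{fact}

We use this fact only through the next lemma. The deduction is standard; see \cite{FSW} for a general Chebotarev theorem of this kind.

\begin{lemma}\label{lem:primes}
There is an absolute constant \(C\) with the following property. Let \(L/K\) be a nontrivial Galois extension of number fields, let \(m=[L:\Q]\), and let \(M\ge2\) be an integer divisible by every prime that ramifies in \(L\). Then some prime of \(K\) of prime norm \(p\le C(m^2\log M)^{64}\), with \(p\nmid M\), does not split completely in \(L\).
\end{lemma}

\begin{proof}
Let \(K'\) be \(K\) or \(L\). Hensel's bound for the different gives \(\log|d_{K'}|\ll m^2\log M\) \cite[\S1]{SerCheb}. By \cite[Lemmas 5.4 and 5.6]{LO} and Fact~\ref{fact:zeros}, for \(63/64\le\operatorname{Re}s\le2\) we have
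\[\frac{\zeta_{K'}'}{\zeta_{K'}}(s)+\frac1{s-1}\ll\log|d_{K'}|+m\log(|\operatorname{Im}s|+2).\]
Moving the line of integration to \(\operatorname{Re}s=63/64\), we get for \(x\ge2\)
\begin{align*}
\sum_{\Nm\p^j\le x}\Bigl(1-\frac{\Nm\p^j}{x}\Bigr)\log\Nm\p
&=\frac{-1}{2\pi i}\int_{(2)}\frac{\zeta_{K'}'}{\zeta_{K'}}(s)\frac{x^s\,ds}{s(s+1)}\\
&=\frac x2+O(x^{63/64}m^2\log M).
\end{align*}
The terms above one rational prime add up to at most \(m\log x\). So the same estimate holds for the subsum \(\psi_{K'}(x)\) in which \(\Nm\p^j\) is a prime not dividing \(M\). If all primes counted by \(\psi_K(x)\) split completely in \(L\), then \(\psi_L(x)\ge2\psi_K(x)\). This forces \(x\ll(m^2\log M)^{64}\).
\end{proof}

\begin{cor}\label{cor:class}
Given a number field \(K\) and an integer \(n\), one can compute in deterministic polynomial time a set of rational primes such that the primes of \(K\) above them generate \(\Cl(K)/\Cl(K)^n\).
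\end{cor}

\begin{proof}
Let \(M\) be twice the absolute discriminant of a monic integral defining polynomial of \(K\), and take all primes up to \(C(n^2[K:\Q]^2\log M)^{64}\). Suppose the primes above them do not generate. By class field theory they all split in some unramified cyclic extension of \(K\) of prime degree dividing \(n\). This contradicts Lemma~\ref{lem:primes}.
\end{proof}

By a prime of an \'etale \(\Q\)-algebra we mean a prime of one of its field factors.

\begin{definition}
Let \(F\) be an \'etale \(\Q\)-algebra and \(S\) a finite set of rational primes. The \emph{Selmer group} \(F(S,n)\) is
\[\{u\in F^\times : n\mid\ord_P(u)\text{ for all primes }P\text{ of }F\text{ not above }S\}/F^{\times n}.\]
A \emph{Selmer oracle} takes \((F,S,n)\) and returns a list of elements of \(F^\times\) whose classes generate a group containing \(F(S,n)\).
\end{definition}

\begin{prop}\label{prop:selmer}
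A Selmer oracle is realised by a polynomial quantum algorithm, with exponentially small probability of error.
\end{prop}

\begin{proof}
We may treat each field factor of \(F\) separately. Enlarging \(S\) enlarges \(F(S,n)\), so by Corollary~\ref{cor:class} we may assume that the \(S\)-class group has order prime to \(n\). Then \(F(S,n)\) is generated by \(S\)-units. Compute generators by Facts~\ref{fact:ideals} and~\ref{fact:units}, reduce the exponents in their compact representations modulo \(n\), and expand. The results have polynomial size and the same classes modulo \(F^{\times n}\). To lower the probability of error, concatenate the lists from independent runs.
\end{proof}

\subsection{Amitsur cocycles and central simple algebras}

Let \(F\) be an \'etale \(k\)-algebra of dimension \(n\), and let \(\Phi\) be the set of \(k\)-algebra maps \(F\to\bar k\). Unmarked tensor products are over \(k\). We identify \(F^{\otimes r}\) with the algebra of Galois-equivariant functions \(\Phi^r\to\bar k\). For invertible \(u\in F\), \(a\in F^{\otimes2}\) and \(c\in F^{\otimes3}\), set
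\[(\Delta^0u)_{ij}=\frac{u_j}{u_i},\quad(\Delta^1a)_{ijl}=\frac{a_{ij}a_{jl}}{a_{il}},\quad(\Nm a)_i=\prod_ja_{ij},\quad(\Nm c)_{ij}=\prod_lc_{ijl}.\]
These maps are built from inclusions and norms between tensor powers, so they are computed in polynomial time without a splitting field. We call \(c\) a \emph{cocycle} if \(c_{ijl}c_{ilm}=c_{ijm}c_{jlm}\) for all indices. If \(c=\Delta^1a\), we call \(c\) a \emph{coboundary} and \(a\) a \emph{trivialisation} of \(c\). Note that \(\Delta^1\Delta^0u=1\).

Taking the product over the last index in the definition of \(\Delta^1\), and in the cocycle identity, gives
\begin{equation}\label{eq:norm}
\Nm(\Delta^1a)=a^n\,\Delta^0(\Nm a),\qquad\Delta^1(\Nm c)=c^n
\end{equation}
for every invertible \(a\) and every cocycle \(c\). The second identity is the classical reason why the exponent of an algebra divides its degree.

The next statement is the presentation of \cite[Section 3]{KM}. We include a proof to show that no randomness is needed.

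\begin{prop}\label{prop:present}
Given a central simple \(k\)-algebra \(A\) of degree \(n\), one can compute in deterministic polynomial time an \'etale subalgebra \(F\) of dimension \(n\) and a cocycle \(c\in F^{\otimes3}\), which is a coboundary if and only if \(A\) is split. From a trivialisation of \(c\), an isomorphism \(A\simeq M_n(k)\) is computed in deterministic polynomial time.
\end{prop}

\begin{proof}
Find \(F\) by Fact~\ref{fact:det}, and let \(e_i\), \(i\in\Phi\), be the primitive idempotents of \(F\otimes\bar k\). Each space \(e_i(A\otimes\bar k)e_j\) is a line. Hence \(A\) is free of rank one over \(F^{\otimes2}\), acting by \((f\otimes f')\cdot z=fzf'\). We get a generator \(v\) by choosing a nonzero element of \(\epsilon\cdot A\) for each primitive idempotent \(\epsilon\) of \(F^{\otimes2}\), and adding them.

Put \(v_{ij}=e_ive_j\), and define \(c\) by \(v_{ij}v_{jl}=c_{ijl}v_{il}\). It is equivariant and invertible, and it is a cocycle by associativity. For \(f\in F\) we have \(vfv=\sum_{i,j,l}f_jc_{ijl}v_{il}\). As \(f\) runs over a basis, these equations form a \(k\)-linear system which determines \(c\), since the trace form of \(F\) is nondegenerate.

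Replacing \(v\) by \(a\cdot v\) multiplies \(c\) by \(\Delta^1a\). So if \(c=\Delta^1a\), the components of \(v'=a^{-1}\cdot v\) are matrix units. Then \(v'\) has rank one, and \(A\to\End_k(Av')\) is the required isomorphism. Conversely, if \(A\) is split, its simple module is free of rank one over \(F\), so \(A=\End_k(F)\). The generator \(\Tr_{F/k}\in\End_k(F)\) has trivial cocycle, and hence \(c\) is a coboundary.
\end{proof}

\section{Trivialisation of cocycles using one Selmer group}\label{sec:triv}

In this section, we show that some trivialisation of a coboundary has its \(n\)th power in a group which can be written down from \(F(S,n)\). We then search that group for \(n\)th powers and extract roots. We assume \(n\ge2\).

\subsection{Relations modulo \texorpdfstring{\(n\)}{n}th powers}

For a tuple \(x=(x_0,\dots,x_s)\) and an integer vector \(e\), write \(x^e=\prod_ix_i^{e_i}\).

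\begin{lemma}\label{lem:powers}
Given an \'etale \(\Q\)-algebra \(R\), elements \(x_0,\dots,x_s\in R^\times\) and an integer \(n\), one can compute in deterministic polynomial time generators of
\[\Rel=\{e\in(\Z/n\Z)^{s+1}:x^e\in R^{\times n}\}.\]
\end{lemma}

\begin{proof}
By intersecting subgroups, we may assume that \(R=K\) is a field and that \(n=q\) is a prime power. Write \(K'=K(\mu_q)=\Q(\theta)\), where \(\theta\) is integral with minimal polynomial \(f\). Let \(M\) be the product of \(q\), of \(|\operatorname{disc}f|\), and of a common denominator of the \(x_i^{\pm1}\) in the power basis of \(\theta\). The primes of \(K'\) of prime norm \(p\nmid M\) correspond to the roots of \(f\) modulo \(p\).

Let \(\Rel'\) be the group of those \(e\) for which \(x^e\) is a \(q\)th power modulo each such prime with \(p\le C(q^2[K':\Q]^2\log M)^{64}\). These \(p\) are polynomially bounded. So roots and discrete logarithms modulo \(p\) can be found by exhaustion, and \(\Rel'\) by linear algebra.

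Suppose that \(x^e\notin K'^{\times q}\). Then \(K'(\sqrt[q]{x^e})\) is a nontrivial Galois extension of \(K'\), and only divisors of \(M\) ramify in it. By Lemma~\ref{lem:primes}, one of our primes does not split completely. By Hensel's lemma, \(x^e\) is not a \(q\)th power modulo that prime. It follows that \(\Rel'=\{e:x^e\in K'^{\times q}\}\).

Thus \(\Rel'/\Rel\) embeds in
\[(K^\times\cap K'^{\times q})/K^{\times q}\simeq H^1(\Gal(K'/K),\mu_q).\]
This group has order at most \(q^2\), because every subgroup of \((\Z/q\Z)^\times\) is generated by two elements. Membership in \(\Rel\) is tested by factoring \(X^q-x^e\) over \(K\). We can therefore list representatives of \(\Rel'/\Rel\), starting from \(0\) and adding generators of \(\Rel'\) until no new coset appears. By Schreier's lemma, \(\Rel\) is generated by the vectors \(\rho+g-\rho'\), where \(\rho\) is a representative, \(g\) is a generator of \(\Rel'\), and \(\rho'\) represents \(\rho+g\).
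\end{proof}

\subsection{An algorithm for trivialising coboundaries}

\begin{theorem}\label{thm:root}
Let \(c\in F^{\otimes3}\) be a coboundary and let \(w=\Nm c\). Let \(S\) be a finite set of rational primes such that:
\begin{enumerate}
\item \(w\) is a unit at every prime of \(F^{\otimes2}\) not above \(S\);
\item every prime of \(k\) that ramifies in \(F\) lies above \(S\);
\item the primes of \(k\) above \(S\) generate \(\Cl(k)/\Cl(k)^n\).
\end{enumerate}
Let \(U\) be a subgroup of \(F^\times\) whose image modulo \(n\)th powers contains \(F(S,n)\). Then \(c\) has a trivialisation \(a\) with \(a^n\in w\,\Delta^0(U)\).
\end{theorem}

\begin{proof}
Let \(\alpha\) be any trivialisation and let \(\beta=\Nm\alpha\in F^\times\). By \eqref{eq:norm}, \(w=\alpha^n\Delta^0\beta\).

Let \(\p\) be a prime of \(k\) not above \(S\), and extend \(\ord_\p\) to a valuation \(\nu\) of the splitting field of \(F\). By the second condition, \(\nu\) takes integer values, and the numbers \(\nu(\beta_i)\) are exactly the valuations of \(\beta\) at the primes of \(F\) above \(\p\). By the first condition,
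\[\nu(\beta_i)-\nu(\beta_j)=n\,\nu(\alpha_{ij}).\]
So these valuations have a common residue \(m_\p\) modulo \(n\), which is zero for almost all \(\p\).

By the third condition, there is \(t\in k^\times\) with \(\ord_\p(t)\equiv m_\p\pmod n\) for every \(\p\) not above \(S\). The class of \(t/\beta\) then lies in \(F(S,n)\), so \(\beta u=t\gamma^n\) for some \(u\in U\) and \(\gamma\in F^\times\). Put \(a=\alpha\,\Delta^0\gamma\). Then \(\Delta^1a=c\), and since \(\Delta^0t=1\),
\[a^n=\alpha^n\Delta^0(\beta u)=w\,\Delta^0u.\qedhere\]
\end{proof}

An arbitrary \(n\)th root of an element of \(w\,\Delta^0(U)\) only trivialises \(c\) up to a root of unity. Algorithm~\ref{algo:triv} removes this ambiguity by linear algebra.

\begin{algorithm}[ht]
\KwIn{A number field \(k\), an \'etale \(k\)-algebra \(F\) of dimension \(n\), and a cocycle \(c\in F^{\otimes3}\)}
\KwOut{A trivialisation of \(c\), or the statement that there is none}
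Compute \(w=\Nm c\) and a set \(S\) satisfying the three conditions of Theorem~\ref{thm:root}\;
Get \(u_1,\dots,u_s\) from the Selmer oracle on \((F,S,n)\), and set \(x=(w,\Delta^0u_1,\dots,\Delta^0u_s)\)\;
Compute generators \(e^{(j)}\in\{0,\dots,n-1\}^{s+1}\) of the group \(\Rel\) attached to \(x\), and elements \(b_j\in F^{\otimes2}\) with \(b_j^n=x^{e^{(j)}}\)\;
Append generators of \(\mu_n(F^{\otimes2})\) to the \(b_j\), each with \(e^{(j)}=0\)\;
Set \(f_j=e^{(j)}_0\) and \(z_j=c^{-f_j}\Delta^1b_j\)\;
Find \(g_j\in\{0,\dots,n-1\}\) and \(h\in\Z\) with \(\sum_jg_jf_j=1+nh\) and \(\prod_jz_j^{g_j}=1\). If there are none, report that \(c\) is not a coboundary\;
\KwRet{\(w^{-h}\prod_jb_j^{g_j}\)}
\caption{Trivialising a cocycle with one Selmer group}
\label{algo:triv}
\end{algorithm}

\begin{theorem}\label{thm:algotriv}
Algorithm~\ref{algo:triv} is correct. With an oracle for factoring integers and a Selmer oracle, it runs in deterministic polynomial time.
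\end{theorem}

\begin{proof}
By \eqref{eq:norm}, \(\Delta^1(x^e)=c^{ne_0}\) for every integer vector \(e\). Hence \(z_j^n=1\). If the algorithm returns an element, its image under \(\Delta^1\) is \(c^{-nh}c^{1+nh}\prod_jz_j^{g_j}=c\).

Now assume that \(c\) is a coboundary. By Theorem~\ref{thm:root}, it has a trivialisation \(a\) with \(a^n=x^e\), where \(e\in\Z^{s+1}\) and \(e_0=1\). The class of \(e\) lies in \(\Rel\), so
\[e=ne'+\sum_jg_je^{(j)}\]
with \(0\le g_j<n\) and \(e'\in\Z^{s+1}\). The elements \(a\) and \(x^{e'}\prod_jb_j^{g_j}\) have the same \(n\)th power. After adjusting the \(g_j\) of the generators appended in line 4, they are equal. Now \(ne'_0+\sum_jg_jf_j=1\), and applying \(\Delta^1\) gives \(c=c\prod_jz_j^{g_j}\). So the system in line 6 has a solution.

To find \(S\), factor the denominators of the characteristic polynomials of \(w\) and \(w^{-1}\) over \(\Q\), and the discriminants of monic integral defining polynomials of the factors of \(F\). Then add the primes given by Corollary~\ref{cor:class} for \(k\). Lines 3 and 4 use Lemma~\ref{lem:powers} and polynomial factoring. The group \(\mu_n(F^{\otimes3})\) is a product of at most \(n^3\) cyclic groups of order dividing \(n\). After taking discrete logarithms by exhaustion, line 6 is a linear system over \(\Z/n\Z\). All the products that are expanded have polynomially many factors and polynomially bounded exponents, so they have polynomial size.
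\end{proof}

\begin{theorem}\label{thm:split}
There is a deterministic polynomial algorithm which, given a number field \(k\) and a central simple \(k\)-algebra \(A\) of degree \(n\), computes an isomorphism \(A\simeq M_n(k)\) or reports that there is none. It uses an oracle for factoring integers and one call to a Selmer oracle, on an \'etale subalgebra of \(A\) of dimension \(n\) over \(k\). In particular, a polynomial quantum algorithm performs this task with exponentially small probability of error.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:present}, Theorem~\ref{thm:algotriv} and Proposition~\ref{prop:selmer}.
\end{proof}

\section{Arbitrary central simple algebras}\label{sec:general}

In this section, we reduce the general case to the split case over a cyclic extension of \(k\). The main task is to construct this extension in polynomial time, with full local degree at prescribed places.

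\subsection{Cyclic extensions with prescribed local degrees}

For the next construction, \(k\) is any field of characteristic zero and \(G_k\) is its absolute Galois group. Let \(q\) be a power of a prime \(\ell\). A \(\Z/q\Z\)-Galois algebra \((E,\sigma)\) over \(k\) has a character \(\chi\colon G_k\to\Z/q\Z\), defined by \(g\circ\phi=\phi\circ\sigma^{\chi(g)}\) for any \(k\)-algebra map \(\phi\colon E\to\bar k\). The algebra \(E\) is a field if and only if \(\chi\) has order \(q\).

Let \(\zeta\) be a primitive \(q\)th root of unity and let \(R=k\otimes_\Q\Q(\zeta)\). The group \(\Gamma=(\Z/q\Z)^\times\) acts on \(R\) by \(\tau_h(\zeta)=\zeta^h\). Fix \(x\in R^\times\). In the ring \(R[t_h:h\in\Gamma]/(t_h^q-\tau_hx)\), consider the monomials
\[m_i=\prod_{h\in\Gamma}t_h^{\langle i/h\rangle}\qquad(i\in\Z/q\Z),\]
where \(\langle\cdot\rangle\) is the representative in \(\{0,\dots,q-1\}\). They satisfy
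\begin{equation}\label{eq:mult}
m_im_j=m_{i+j}\prod_{h\,:\,\langle i/h\rangle+\langle j/h\rangle\ge q}\tau_hx,
\end{equation}
so \(B=\bigoplus_iRm_i\) is a subalgebra. It is the Kummer algebra obtained from \(R\) by adjoining the \(q\)th root \(m_1\) of a unit, and \(\sigma(m_i)=\zeta^im_i\) makes it a \(\Z/q\Z\)-Galois algebra over \(R\).

Extend the action of \(\Gamma\) by \(\tau_h(t_{h'})=t_{hh'}\). Then \(\tau_h(m_i)=m_{hi}\), so \(\Gamma\) acts on \(B\) and commutes with \(\sigma\). By Galois descent, \(E_x=B^\Gamma\) is a \(\Z/q\Z\)-Galois algebra over \(k\). Its formation commutes with extension of \(k\). Over a number field it is computed from \eqref{eq:mult} in polynomial time, since \(\dim_kB\le q^2\).

For a field factor \(L\) of \(R\), let \(\kappa_{L,x}\colon G_L\to\Z/q\Z\) be the Kummer character of the image of \(x\), defined by \(g(\sqrt[q]x)=\zeta^{\kappa_{L,x}(g)}\sqrt[q]x\).

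\begin{lemma}\label{lem:cores}
The character of \(E_x\) is \(\chi_x=\sum_L\cores_{L/k}\kappa_{L,x}\).
\end{lemma}

\begin{proof}
The maps \(R\to\bar k\) correspond to the primitive \(q\)th roots of unity \(\xi\in\bar k\). For each \(\xi\), choose a \(q\)th root \(r_\xi\) of the image of \(x\). For \(g\in G_k\), write
\[g(r_\xi)=(g\xi)^{e_\xi}\,r_{g\xi},\qquad e(g)=\sum_\xi e_\xi.\]
We may choose the \(r_\xi\) in each Galois orbit as the images of one of them under coset representatives. The formula for the transfer then says that \(e=\sum_L\cores_{L/k}\kappa_{L,x}\).

Define \(\phi_\xi\colon B\to\bar k\) by \(\zeta\mapsto\xi\) and \(t_h\mapsto r_{\xi^h}\). Since \(\phi_\xi\circ\tau_h=\phi_{\xi^h}\), all these maps have the same restriction \(\phi\) to \(E_x\). Since \(h\langle i/h\rangle\equiv i\pmod q\), we have
\[g(\phi_\xi(m_i))=(g\xi)^{i\,e(g)}\phi_{g\xi}(m_i)=\phi_{g\xi}(\sigma^{e(g)}m_i).\]
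Hence \(g\circ\phi=\phi\circ\sigma^{e(g)}\).
\end{proof}

\begin{lemma}\label{lem:local}
If \(k\) is a finite extension of \(\Q_p\), then the elements \(x\in R^\times\) for which \(E_x\) is not a field form a proper subgroup containing \(R^{\times\ell}\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cores}, they form the kernel of the homomorphism \(x\mapsto(q/\ell)\chi_x\), which contains \(R^{\times\ell}\). It remains to find \(x\) such that \(\chi_x\) has order \(q\).

Fix one factor \(L\simeq k(\mu_q)\) of \(R\), and take \(x\) equal to \(1\) in the others. By Kummer theory and local class field theory, the characters \(\kappa_{L,x}\) give all of \(\Hom(L^\times,\Z/q\Z)\), and corestriction becomes restriction to \(k^\times\) \cite[Chapter XIII, \S4]{SerLF}. So we need \(z\in k^\times\) of order \(q\) in \(L^\times/L^{\times q}\). Any \(z\notin L^{\times\ell}\) will do, since \(z^{q/\ell}=y^q\) implies \(z/y^\ell\in\mu_{q/\ell}\subset L^{\times\ell}\).

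If \(p\ne\ell\), then \(L/k\) is unramified and we take a uniformiser. Let \(p=\ell\). The group
\[(k^\times\cap L^{\times\ell})/k^{\times\ell}\simeq H^1(\Gal(L/k),\mu_\ell)\]
has order at most \(\ell\) if \(\ell\) is odd, because \(\Gal(L/k)\) is cyclic. It has order at most \(4\) if \(\ell=2\). On the other hand, \(k^\times/k^{\times\ell}\) has order \(|\mu_\ell(k)|\,\ell^{1+[k:\Q_\ell]}\), which is at least \(\ell^2\), and at least \(8\) if \(\ell=2\). So \(z\) exists.
\end{proof}

\begin{prop}\label{prop:cyclic}
Let \(k\) be a number field, \(d\) a positive integer and \(\Sigma\) a nonempty finite set of rational primes. With an oracle for factoring integers, one can compute in Las Vegas polynomial time a cyclic extension \(E/k\) of degree \(d\), together with a generator of its Galois group, such that:
\begin{enumerate}
\item \(E\otimes k_v\) is a field for every prime \(v\) of \(k\) above \(\Sigma\);
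\item if \(d\) is even, then \(E\) has no real place.
\end{enumerate}
\end{prop}

\begin{proof}
By taking tensor products of extensions of coprime degrees, we may assume that \(d=q\) is a power of a prime \(\ell\). If \(q=2\), choose an algebraic integer \(x\in k\) of valuation one at every \(v\) above \(\Sigma\). Subtract a multiple of \(\prod_{p\in\Sigma}p^2\) to make it totally negative, and take \(E=k(\sqrt x)\).

Let \(q>2\). For a prime \(P\) of \(R\) above \(\Sigma\), choose an integral uniformiser \(\pi_P\) and put \(s_P=2\ord_P(\ell)+1\). By Hensel's lemma, elements congruent to \(1\) modulo \(P^{s_P}\) are \(\ell\)th powers in the completion at \(P\).

Fix \(v\) above \(\Sigma\). For each \(P\) above \(v\), choose uniformly an integer \(j_P\in\{0,\dots,\ell-1\}\) and a unit \(\epsilon_P\) modulo \(P^{s_P}\). By the Chinese remainder theorem, find an integral \(x_v\in R\) with
\begin{align*}
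x_v&\equiv\pi_P^{j_P}\epsilon_P\pmod{P^{j_P+s_P}}&&\text{for }P\text{ above }v,\\
x_v&\equiv1\pmod{P^{s_P}}&&\text{for the other }P\text{ above }\Sigma.
\end{align*}
Then \(x_v\) is invertible, and its class modulo \(\ell\)th powers in \((R\otimes k_v)^\times\) is uniformly distributed. By Lemma~\ref{lem:local}, \(E_{x_v}\otimes k_v\) is a field with probability at least \(1/2\). We test this by counting the primes of \(E_{x_v}\) above \(v\), and repeat until it holds.

Let \(x=\prod_vx_v\). At each \(v\) it differs from \(x_v\) by an \(\ell\)th power, so \(E_x\) has the first property by Lemma~\ref{lem:local}. In particular it is a field. This settles the case of odd \(q\).

If \(4\mid q\), then \(R\) has no real place, so \(\chi_x\) vanishes at the real places of \(k\) by Lemma~\ref{lem:cores}. Let \(E\) be the subalgebra of \(E_x\otimes_\Q\Q(\sqrt{-1})\) fixed by the product of \(\sigma^{q/2}\) and complex conjugation. Its character is \(\chi=\chi_x+(q/2)\eta\), where \(\eta\colon G_k\to\Z/2\Z\) is the character of \(\sqrt{-1}\). Then \(\chi\) is nontrivial at every real place. Since \((q/2)\chi=(q/2)\chi_x\), the first property is preserved.
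\end{proof}

\subsection{An algorithm for the structure of a central simple algebra}

\begin{fact}[{\cite[\S\S25, 28 and 32]{Rei}}]\label{fact:abhn}
Let \(A\) be a central simple algebra over a number field \(k\). Its index is the least common multiple of its local indices, and it divides the degree of every splitting field. A finite extension \(E/k\) splits \(A\) if each of its local degrees is divisible by the corresponding local index. A finite prime with local index greater than one divides the discriminant of every order of \(A\).
\end{fact}

Algorithm~\ref{algo:structure} calls an oracle for the explicit isomorphism problem. On an algebra which is not split, the oracle may fail or give any answer, because its answers can be checked.

\begin{algorithm}[ht]
\KwIn{A number field \(k\) and a central simple \(k\)-algebra \(A\) of degree \(n\)}
\KwOut{A division algebra \(D=(E/k,\sigma,b)\) and an isomorphism \(A\simeq M_r(D)\)}
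Compute a \(\Z\)-order of \(A\), and let \(\Sigma\) be the set of primes dividing twice its discriminant\;
\For{each divisor \(d\) of \(n\), in increasing order}{
Compute \((E,\sigma)\) by Proposition~\ref{prop:cyclic} applied to \((k,d,\Sigma)\)\;
Leave the loop if the oracle returns an isomorphism \(A\otimes E\simeq M_n(E)\)\;
}
View \(V=E^n\) as an \(A\)-module, and compute \(D=\End_A(V)^{op}\supset E\)\;
Find a nonzero \(y\in D\) with \(ye=\sigma(e)y\) for all \(e\in E\), and set \(b=y^d\)\;
\KwRet{\((E,\sigma,b)\) and the action of \(A\) on a \(D\)-basis of \(V\)}
\caption{Computing the structure of a central simple algebra}
\label{algo:structure}
\end{algorithm}

\begin{theorem}\label{thm:reduction}
With oracles for factoring integers and for the explicit isomorphism problem, Algorithm~\ref{algo:structure} is correct and runs in Las Vegas polynomial time. A cyclic presentation of \(A\) itself can be computed with the same resources.
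\end{theorem}

\begin{proof}
An order is obtained by scaling a basis until the structure constants are integers and adjoining \(1\). Let \(d_0\) be the index of \(A\). By Fact~\ref{fact:abhn}, no extension of degree less than \(d_0\) splits \(A\), while the extension constructed for \(d=d_0\) does. So the loop ends with \(d=d_0\).

A simple \(A\)-module has dimension \(nd_0\) over \(k\), and hence \(V\) is simple. Therefore \(D\) is a central division algebra of degree \(d\), and \(A\simeq\End_D(V)\simeq M_{n/d}(D)\). Scalar multiplication by \(E\) commutes with \(A\), so \(E\) is a maximal subfield of \(D\).

By the Skolem--Noether theorem, the linear system in line 7 has an invertible solution. The solutions form a line over \(E\), so all nonzero solutions are invertible. The element \(y^d\) commutes with \(E\) and with \(y\), so it lies in \(k^\times\), and \(D=(E/k,\sigma,b)\). A \(D\)-basis of \(V\) is extracted greedily from a \(k\)-basis. Each oracle query is built directly from the input, and everything after the loop is linear algebra.

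For the last claim, use \(d=n\). The field \(E\) again splits \(A\), and \(V\) now has dimension \(n^2\). So \(V\simeq A\) as left modules, and a random homomorphism gives such an isomorphism. It identifies \(\End_A(V)^{op}\) with \(A\), and thus embeds \(E\) in \(A\). We find \(y\) and \(b\) as before.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
There is a polynomial quantum algorithm which, given a number field \(k\) and any central simple \(k\)-algebra \(A\), computes a division algebra \(D=(E/k,\sigma,b)\), an isomorphism \(A\simeq M_r(D)\), and a cyclic presentation of \(A\).
\end{theorem}

\begin{proof}
In Theorem~\ref{thm:reduction}, realise the oracles by Shor's algorithm and Theorem~\ref{thm:split}. There are polynomially many calls, and each errs with exponentially small probability.
\end{proof}

\begin{cor}\label{cor:modules}
Let \(A\) be a finite-dimensional unital algebra over a number field, with radical \(J\), and let \(W\) be a finite-dimensional \(A\)-module. Polynomial quantum algorithms compute:
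\begin{enumerate}
\item an isomorphism \(A/J\simeq\prod_iM_{r_i}(D_i)\), with cyclic division algebras \(D_i\);
\item a composition series of \(W\);
\item a decomposition of \(W\) as a direct sum of indecomposable modules.
\end{enumerate}
\end{cor}

\begin{proof}
For the first task, compute \(J\) and the simple factors of \(A/J\) by \cite{FR}, and apply Theorem~\ref{thm:main} to each factor over its centre.

For the second, it suffices to treat each \(A/J\)-module \(J^iW/J^{i+1}W\). Such a module is the sum of the submodules \(Aez\), where \(e\) runs over the diagonal matrix units of \(A/J\) and \(z\) over a basis. Each \(Aez\) is zero or simple, so a greedy choice among them gives a direct sum.

For the third, apply the first part to \(\End_A(W)\), and compute a subalgebra complementary to its radical by \cite{GIKR}. The diagonal matrix units of this subalgebra are primitive orthogonal idempotents with sum \(1\). Their images are the required summands.
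\end{proof}

\section{Equivalence with norm equations}\label{sec:norm}

In this section, we replace the Selmer oracle by norm equations when \(n\) has only small prime factors. Each norm equation at least halves the dimension of a module. Since the number of such steps is unbounded, we must prevent the coefficients from growing between them.

\subsection{Reducing the size of a module}

\begin{lemma}\label{lem:size}
Let \(A\) be a central simple algebra over a number field and let \(W\) be a nonzero \(A\)-module. One can compute in deterministic polynomial time a nonzero \(x\in A\) with \(\dim Ax\le\dim W\). The size of \(x\) is bounded by a polynomial in \(\dim W\) and the size of \(A\), whatever the size of the matrices defining \(W\).
\end{lemma}

\begin{proof}
We work over \(\Q\). Scale the basis \(b_1,\dots,b_N\) of \(A\) so that its structure constants are integers, say of absolute value at most \(H\). The given basis of \(W\) and its images under the \(b_i\) generate a lattice \(\mathcal L\) which is stable under every \(b_i\). Let \(|\cdot|\) be the standard Euclidean norm on \(W\), and put
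\[\|y\|^2=\sum_i|b_iy|^2.\]
This rational quadratic form is positive definite because \(1\in A\). Expanding \(b_ib_j\) in the basis gives \(\|b_jy\|\le NH\|y\|\).

Compute an LLL-reduced basis \(y_1,\dots,y_s\) of \(\mathcal L\) for this norm. Let \(y_s^*\) be the last Gram--Schmidt vector, and let \(\lambda\) be the last coordinate form. Then \(|\lambda(y)|\le\|y\|/\|y_s^*\|\) for all \(y\), and \(\|y_s\|\le2^{s/2}\|y_s^*\|\) by \cite[Proposition 1.6]{LLL}. So the \(\lambda(b_jy_s)\) are integers of absolute value at most \(2^{s/2}NH\).

The regular trace form of \(A\) over \(\Q\) is nondegenerate, so we may define \(\phi\colon W\to A\) by
\[\Tr(a\,\phi(y))=\lambda(ay)\qquad\text{for all }a\in A.\]
This map is \(A\)-linear. Put \(x=\phi(y_s)\). It is nonzero because \(\Tr(x)=1\), and \(Ax\subset\phi(W)\). Its coordinates solve the linear system \(\Tr(b_jx)=\lambda(b_jy_s)\), which gives the bound on its size.
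\end{proof}

\subsection{An algorithm using norm equations}

A \emph{cyclic norm equation of degree \(\ell\)} is an equation \(\Nm_{L/E}(t)=b\), promised to have a solution \(t\in L^\times\), where \(L/E\) is a cyclic extension of number fields of degree \(\ell\).

\begin{theorem}\label{thm:norm}
Fix \(\ell_0\ge2\). The following problems are equivalent under classical Las Vegas polynomial-time reductions:
\begin{enumerate}
\item the explicit isomorphism problem over number fields, for all degrees \(n\) with no prime factor greater than \(\ell_0\);
\item solving cyclic norm equations of prime degree at most \(\ell_0\).
\end{enumerate}
An algebra of degree \(n\) requires at most \(\log_2n\) norm equations. In particular, the explicit isomorphism problem for all degrees \(2^r\) is equivalent to finding points on conics over number fields.
\end{theorem}

\begin{proof}
The reduction of the second problem to the first is classical. If \(b\) is a norm, then \((L/E,\sigma,b)\) is split. A simple module is a line \(Lv\), and \(yv=tv\) gives \(\Nm_{L/E}(t)=b\).

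Conversely, let \(A\simeq M_n(k)\). An \(A\)-module of length \(m\) has dimension \(mn\) over \(k\), and we need one of length one. We use two auxiliary operations.

\emph{Greatest common divisors.} Let \(W\) and \(W'\) have positive lengths \(m\) and \(m'\). Write \(\gcd(m,m')=am-a'm'\) with \(1\le a\le m'\) and \(a'\ge0\). A surjection \(W^a\to W'^{a'}\) exists and is found at random. Its kernel has length \(\gcd(m,m')\).

\emph{Normalisation.} Let \(W\) be nonzero of length at most \(n\). Replace it by the module \(Ax\) of Lemma~\ref{lem:size}, and stop if its length divides \(n\). Otherwise, take its greatest common divisor with the module \(A\), which is shorter, and repeat. We end with a nonzero module which is no longer than \(W\), whose length divides \(n\), and whose size is bounded by a fixed polynomial in the size of \(A\).

Start from \(W=A\). It now suffices to take a normalised module \(W\) of length \(m>1\) and produce, with at most one norm equation, a nonzero module of length at most \(m/2\).

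Let \(\ell\) be a prime factor of \(m\), so that \(\ell\le\ell_0\). Compute \(B=\End_A(W)\), which is isomorphic to \(M_m(k)\), and an \'etale subalgebra \(F\subset B\) of dimension \(m\). Let \(F_\ell\) be the direct factor of \(F^{\otimes\ell}\) supported on the tuples with distinct entries. The cyclic shift \(\sigma\) acts freely on these tuples, so \(F_\ell\) is a \(\Z/\ell\Z\)-Galois algebra over its fixed algebra \(E_0\). We have
\[\dim_kE_0=m(m-1)\cdots(m-\ell+1)/\ell,\]
and the \(\ell\)-adic valuation of this number is smaller than that of \(m\). Hence \(E_0\) has a field factor \(E\) with \(m\nmid[E:k]\). Let \(L=F_\ell\otimes_{E_0}E\). All these algebras have dimension at most \(n^{\ell_0}\) over \(k\), and they are computed in polynomial time.

The tuples in an orbit of \(\sigma\) have distinct first entries. So the map \(F\otimes E\to L\) given by the first tensor factor is onto. It identifies \(L\) with \(e(F\otimes E)\) for an idempotent \(e\), which has rank \(\ell\) in \(B\otimes E\). Thus \(L\) is a maximal \'etale subalgebra of
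\[B'=e(B\otimes E)e\simeq M_\ell(E).\]
If \(L\) is not a field, then \(L\simeq E^\ell\) contains an idempotent of rank one. Otherwise, linear algebra gives \(y\) and \(b\) with \(B'=(L/E,\sigma,b)\). Since \(B'\) is split, \(b\) is a norm, and the oracle returns \(t\) with \(\Nm_{L/E}(t)=b\). Then \((t^{-1}y)^\ell=1\), so \(B'\simeq\End_E(L)\) with \(t^{-1}y\) acting as \(\sigma\). Hence \(\frac1\ell\sum_{i=0}^{\ell-1}(t^{-1}y)^i\) is an idempotent of rank one.

In both cases, the image of this idempotent on \(W\otimes E\) is a simple \(A\otimes E\)-module. As an \(A\)-module it has length \([E:k]\). Its greatest common divisor with \(W\) has length a proper divisor of \(m\), as required.
\end{proof}

\end{document}
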